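\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{The optimal Wasserstein rate for randomly perturbed banded Toeplitz matrices}
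\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an $n\times n$ banded Toeplitz matrix with non-constant symbol $f$, and let $E$ have iid entries with mean zero and unit variance. For every $\gamma>1/2$ we determine, up to constant factors, the $L^1$-Wasserstein distance between the empirical spectral measure of $A+n^{-\gamma}E$ and its limit. Its order depends on $f$ only through the largest local multiplicity $m$ of $f$ on the unit circle and through whether $f$ winds around some point. In particular, the rate $O(\log n/n)$ conjectured by O'Rourke and Wood holds if and only if $\gamma\ge\max\{1,3m/(2m+2)\}$. We also give $L^p$ bounds and treat perturbations with dependent entries. The main tool is a deterministic inequality which, for a measure supported near a curve, bounds the transport cost linearly by a difference of logarithmic potentials.
\end{abstract}
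\maketitle

\section{Introduction}

The eigenvalues of two nearby normal matrices can be paired so that partners are close; this is the Hoffman--Wielandt inequality. No such statement holds without normality. The $n\times n$ matrix $\mathbb J$ with ones on the super-diagonal and zeros elsewhere is nilpotent, yet polynomially small noise moves almost all of its eigenvalues close to the unit circle \cite{DH,BPZ}.

O'Rourke and Wood \cite[Theorem 4.1]{OW} showed that the perturbed eigenvalues can instead be paired with the $n$-th roots of unity, and more generally with the classical locations of a banded Toeplitz matrix. Their bound on the average distance between partners is $O(n^{-\eps})$ for a small unspecified $\eps>0$. They conjectured that under suitable conditions, for instance for Gaussian noise, the optimal rate in the Wasserstein distance is $O(\log n/n)$, and they left open how it depends on the size of the noise. This paper settles both questions.

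\subsection{An illustrating example}
Let $\omega_n$ be the primitive root of unity $\exp(2\pi\sqrt{-1}/n)$. For the matrix $\mathbb J$ our main result reads as follows.

\begin{theorem}[Example for the matrix $\mathbb J$]\label{thm:sample}
Let $E$ have iid entries with mean zero and unit variance, and let $\gamma>1/2$. With probability $1-o(1)$,
\[
\min_{\sigma}\frac1n\sum_{j=1}^n\bigl|\lambda_j(\mathbb J+n^{-\gamma}E)-\omega_n^{\sigma(j)}\bigr|=\Theta\Bigl(n^{1-2\gamma}+\frac{\log n}{n}\Bigr),
\]
where the minimum is over all permutations.
\end{theorem}

Both terms change for some other symbols. Fix $k\ge1$ and a non-constant Laurent polynomial $f(\omega)=\sum_{|j|\le k}a_j\omega^j$. Let $A=(a_{i-j})_{i,j=1}^n$, where $a_j=0$ for $|j|>k$. Write $\Gamma=f(S^1)$, and let $\mu$ be the image under $f$ of the uniform probability measure on $S^1$. The \emph{classical locations} are $\lambda_j'=f(\omega_n^j)$, $1\le j\le n$. Two features of $f$ matter.
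\begin{itemize}
\item Let $m\ge1$ be the largest multiplicity of $\omega_0$ as a zero of $f-f(\omega_0)$, over all $\omega_0\in S^1$. Thus $m=1$ when $f'$ does not vanish on $S^1$.
\item Let $\iota=1$ if $f$ has non-zero winding number about some point of $\C\setminus\Gamma$, and let $\iota=0$ otherwise.
\end{itemize}
For $p\ge1$ put $t=n^{1-2\gamma}$ and
\[
\tau_p=\begin{cases}t^p&\text{if } m=1,\\ t\log(1/t)&\text{if } m=2\text{ and }p=1,\\ t^{(mp+1)/(2m-1)}&\text{otherwise.}\end{cases}
\]
We write $\mu_M$ for the empirical spectral measure of $M$ and $W_p$ for the $L^p$-Wasserstein distance.

\begin{theorem}[Optimal rate]\label{thm:main}
Let $E$ have iid real or complex entries with mean zero and unit variance. Let $\gamma>1/2$, $p\ge1$, and $M=A+n^{-\gamma}E$. There are constants $c,C>0$, depending only on $f$, $\gamma$, $p$ and the law of the entries, such that with probability $1-o(1)$,
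\begin{gather}
c\Bigl(\tau_1+\frac{(\log n)^\iota}{n}\Bigr)\le W_1(\mu_M,\mu)\le C\Bigl(\tau_1+\frac{(\log n)^\iota}{n}\Bigr),\label{eq:main1}\\
c\,\tau_p\le W_p(\mu_M,\mu)^p\le C\Bigl(\tau_p+\frac{\log n}{n}\Bigr).\label{eq:mainp}
\end{gather}
The upper bounds also hold for $\min_\sigma\frac1n\sum_j|\lambda_j(M)-\lambda'_{\sigma(j)}|^p$, with $p=1$ in \eqref{eq:main1}.
\end{theorem}

Comparing $\tau_1$ with $\log n/n$ gives the exact range in which the conjectured bound holds.

\begin{corollary}
In Theorem \ref{thm:main}, $W_1(\mu_M,\mu)=O(\log n/n)$ with probability $1-o(1)$ if and only if $\gamma\ge\max\{1,3m/(2m+2)\}$. In this range the order is exactly $\log n/n$ when $\iota=1$.
\end{corollary}

For example, the threshold is $9/8$ for $f(\omega)=(1-\omega)^3$. For $A=\mathbb J+\mathbb J^{\mathrm T}$ we have $m=2$ and $\iota=0$, so the rate is $\log n/n$ at $\gamma=1$ and $1/n$ for $\gamma>1$.

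Independence is not needed for a bound in terms of the operator norm.

\begin{theorem}[General perturbations]\label{thm:general}
Let $C_0,\gamma,\kappa,\alpha>0$. Let $F$ be an $n\times n$ random matrix such that $\|F\|\le C_0n^{-\gamma}$ with probability $1-o(1)$ and
\[
\sup_{|z|\le1+\sum_j|a_j|}\Prob\bigl(\sigma_{\min}(A+F-z)\le n^{-\kappa}\bigr)=O(n^{-\alpha}).
\]
Then for each $p\ge1$, with probability $1-o(1)$,
\[
W_p(\mu_{A+F},\mu)^p=O\Bigl(n^{-\gamma}+\frac{\log n}{n}+n^{-\alpha}\log^3n\Bigr).
\]
The same bound holds for $\min_\sigma\frac1n\sum_j|\lambda_j(A+F)-\lambda'_{\sigma(j)}|^p$.
\end{theorem}

\subsection{Contribution of this paper and comparison to existing results}
Theorem \ref{thm:general} has the hypotheses of \cite[Theorem 4.1]{OW}, without the non-concentration condition imposed there on the classical locations. For iid noise, and for Haar unitary noise by \cite[Theorem 1.1]{RV}, one may take $\alpha>1$, and the last term disappears. For $p=1$ neither of the other two terms can be reduced in general. Theorem \ref{thm:main} shows this for $\log n/n$. For $n^{-\gamma}$, take $F=n^{-\gamma}I+n^{-\gamma-3}E$, which shifts the barycenter of the spectrum by $(1+o(1))n^{-\gamma}$.

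Weak convergence of $\mu_M$ to $\mu$ is due to Basak, Paquette, and Zeitouni \cite{BPZ}; see \cite{Basak} for a survey. Apart from \cite{OW}, the closest quantitative results are the following. Sj\"ostrand and Vogel \cite{SV} count eigenvalues in domains transversal to $\Gamma$ for complex Gaussian noise and large $\gamma$, with an error that can be reduced to $O(\log^2n)$. Basak, Vogel, and Zeitouni \cite{BVZ} show for $\gamma>1$ that all but a small fixed fraction of the eigenvalues lie at distance of order $\log n/n$ from $\Gamma$. They assume all moments, an anti-concentration bound, and finitely many self-intersections of $\Gamma$. These results stay away from the critical values of $f$ and do not bound the Wasserstein distance.

For $p>1$, \eqref{eq:mainp} gives the exact order when $\tau_p\ge\log n/n$. In the remaining range we prove $W_p=O((\log n/n)^{1/p})$ and do not determine the exact order. The exponent $1/p$ cannot be improved in general, because $\mathbb J$ plus Gaussian noise has eigenvalues at a fixed distance from $S^1$ with probability bounded below \cite{BZ}.

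\subsection{Organization of the paper}
Section \ref{sec:tools} states our tools. Section \ref{sec:upper} proves the upper bound in \eqref{eq:mainp}, which contains the one in \eqref{eq:main1} when $\iota=1$. Section \ref{sec:lower} proves all the lower bounds. Section \ref{sec:nowind} completes Theorem \ref{thm:main} when $\iota=0$, and Section \ref{sec:general} proves Theorem \ref{thm:general}. The longer proofs of the tools are in the appendices.

\section{Notation, definitions, and tools}\label{sec:tools}

\subsection{Notation}
We write $X\ll Y$, $Y\gg X$, or $X=O(Y)$ for $|X|\le CY$, and $X=\Theta(Y)$ for $Y\ll X\ll Y$. Constants do not depend on $n$, which is assumed large. For a matrix $M$, $\|M\|$ and $\|M\|_2$ are the spectral and Frobenius norms, and $\sigma_1(M)\ge\dots\ge\sigma_n(M)=\sigma_{\min}(M)$ are the singular values. The open disk with center $z$ and radius $y$ is $B(z,y)$, and $\D=B(0,1)$. If $B$ is a disk, $cB$ is its concentric dilate. Averages with respect to area or arc length are denoted by $\avg$. We set
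\[
\delta=n^{-\gamma},\qquad \ell=\frac{\log n}{n},\qquad R=2+2\sum_j|a_j|,\qquad \BB=B(0,4R),
\]
so that $t=n\delta^2$. The logarithmic potential of a measure is $\LL_\nu(z)=\int\log|z-w|\,d\nu(w)$, and $\LL_M(z)=\LL_{\mu_M}(z)=\frac1n\log|\det(M-z)|$.

Let $\Cc$ be the circulant matrix that agrees with $A$ outside the upper right and lower left $k\times k$ corners. It is diagonal in the Fourier basis, with eigenvalues $\lambda_j'$. Put $\mu_n=\mu_{\Cc}$. Rounding to roots of unity couples $\mu$ and $\mu_n$ with displacement $O(1/n)$. By Birkhoff's theorem,
\[
\min_\sigma\frac1n\sum_j|\lambda_j(M)-\lambda'_{\sigma(j)}|^p=W_p(\mu_M,\mu_n)^p.
\]
Hence the statements about pairings, including Theorem \ref{thm:sample}, follow from those about $\mu$.

The function $|z-f|$ has $O(k)$ intervals of monotonicity on $S^1$. Bounding the error of a Riemann sum by the total variation gives, for $z\in\BB$ and $n^{-O(1)}\le y\le R$,
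\begin{equation}\label{eq:BV}
\Bigl|\int\log\max\{|z-w|,y\}\,d(\mu-\mu_n)(w)\Bigr|+\Bigl|\int\log(|z-w|^2+y^2)\,d(\mu-\mu_n)(w)\Bigr|\ll\ell .
\end{equation}

\subsection{Tools}
By a \emph{Lipschitz graph} we mean a rotated graph of a $1$-Lipschitz function $\mathbb R\to\mathbb R$. The curve $\Gamma$ lies in a union of $N=4k$ Lipschitz graphs, because it splits into at most $4k$ arcs on which both coordinates are monotone. Let $\dd(z)=\dist(z,\Gamma)$. Slicing perpendicularly to the axis of each graph gives
\begin{equation}\label{eq:area}
\operatorname{area}\bigl(B(w,y)\cap\{\dd\le a\}\bigr)\le6Nay .
\end{equation}
Dyadic decompositions, first in $\dd$ and then in $|z-w|$, yield for $w\in\BB$ and $0<a\le1/2$
\begin{equation}\label{eq:geom}
\begin{gathered}
\int_{B(w,y)}\frac{d^2z}{\dd+a}\ll y\log\Bigl(2+\frac ya\Bigr),\qquad
\int_\BB\frac{d^2z}{(\dd+a)|z-w|}\ll\log^2\frac1a,\\
\int_\C\frac{d^2z}{(\dd+a)\max\{|z-w|,a\}^2}\ll\frac1a .
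\end{gathered}
\end{equation}

Let $K=2000N$. A \emph{width function} is a $1/K$-Lipschitz function $h:\C\to(0,R/K]$. Given $h$ and probability measures $\nu_0,\nu$, define
\[
r=\dd+Kh,\qquad G=\{\dd>2h\},\qquad \LL^h_{\nu_0}(z)=\int\log\max\{|z-w|,h(z)\}\,d\nu_0(w).
\]
The \emph{defect} of the pair $(\nu_0,\nu)$ is
\[
\ee=|\LL_\nu-\LL_{\nu_0}^h|\quad\text{on }G,\qquad \ee=(\LL_\nu-\LL^h_{\nu_0})_+\quad\text{off }G.
\]
If $\supp\nu_0\subset\{\dd\le h/2\}$, then $\LL^h_{\nu_0}=\LL_{\nu_0}$ on $G$.

\begin{theorem}[Transport inequality]\label{thm:T}
Let $\Gamma\subset B(0,R)$ be any compact connected set contained in $N$ Lipschitz graphs, and let $h$ be a width function. Let $\nu_0,\nu$ be probability measures on $B(0,R)$ with $\supp\nu_0\subset\{\dd\le h/2\}$. The following hold with constants depending only on $N$, $R$ and $p$.
\begin{enumerate}[(i)]
\item For $p\ge1$ and $\eps>0$,
\[
W_p(\nu_0,\nu)^p\ll\eps+\int h^p\,d\nu_0+\int_\BB\frac{(\ee-\eps)_+}{r}\,d^2z .
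\]
\item For every $C^1$ function $\psi:G\to\mathbb R$,
\[
W_1(\nu_0,\nu)\ll\int h\,d\nu_0+\int_{\BB\cap\{\dd\le Kh\}}\frac\ee r\,d^2z+\int_{\BB\cap G}\Bigl(|\nabla\psi|+\frac{|\LL_\nu-\LL_{\nu_0}-\psi|}{r}\Bigr)d^2z .
\]
\end{enumerate}
\end{theorem}

In particular, if $\nu_0$ is supported on $\Gamma$ and $|\LL_\nu-\LL_{\nu_0}|\le\eps$, then $W_1(\nu_0,\nu)\ll\eps$.

Small exceptional sets are harmless. If $h\ge1/n$, then $\ee(z)\le O(\log n)+\int\log^+(n^{-2}/|z-w|)\,d\nu(w)$ on $\BB$. Therefore, for measurable $\XX\subset\BB$,
\begin{equation}\label{eq:exc}
\int_\XX\frac\ee r\,d^2z\ll n^{-3}+\log n\int_\XX\frac{d^2z}{r},\qquad\text{and}\qquad\int_\BB\frac{d^2z}r\ll\log n .
\end{equation}

We turn to determinants. In the next two lemmas the entries of $X$ are iid with the law of the entries of $E$. The first is a standard computation.

\begin{lemma}[Second moment]\label{lem:second}
Let $B$ be a deterministic $n'\times n$ matrix with $n'\le n$, and let $\zeta\in\C$. Then
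\[
\E\det\bigl((B+\zeta X)(B+\zeta X)^*\bigr)\ge\int_0^\infty e^{-s}\det(BB^*+s|\zeta|^2)\,ds,
\]
with equality if $n'=n$. If $B$ is square and invertible and $|\zeta|^2\|B^{-1}\|_2^2\le1/2$, then
\begin{equation}\label{eq:var}
\E\Bigl|\frac{\det(B+\zeta X)}{\det B}-1\Bigr|^2\le2|\zeta|^2\|B^{-1}\|_2^2 .
\end{equation}
\end{lemma}

\begin{lemma}[Lower bound for the volume]\label{lem:vol}
Let $N_0=\lceil\log^2n\rceil$, and let $B$ be a deterministic $(n-N_0)\times n$ matrix with $\|B\|\ll1$. With probability $1-O(n^{-10})$, for all $\eta\ge0$,
\[
\det\bigl((B+\delta X)(B+\delta X)^*\bigr)\ge\exp\bigl(-64\eta^2/\delta^2-10\log^2n\bigr)\det(BB^*+\eta^2).
\]
\end{lemma}

If two square matrices $Y,Y'$ differ by rank at most $2k$, then $\sigma_{j+2k}(Y)\le\sigma_j(Y')$. This gives a form of the rank comparison principle of \cite{OW}:
\begin{equation}\label{eq:rank}
\det(YY^*+\eta^2)\le\Bigl(\frac{\|Y\|^2+\eta^2}{\sigma_{\min}(Y')^2+\eta^2}\Bigr)^{2k}\det(Y'Y'^*+\eta^2).
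\end{equation}

We use two known results on $E$ and $M$. By Tao and Vu \cite[Theorem 2.1]{TV1}, for any $C_1,C_2>0$ there is $b$ such that $\Prob(\sigma_{\min}(B+E)\le n^{-b})\ll n^{-C_2}$ for all deterministic $B$ with $\|B\|\le n^{C_1}$. By Basak and Zeitouni \cite[Theorem 1.1]{BZ}, with probability $1-o(1)$ the spectrum of $M$ lies in any fixed neighborhood of the spectrum of the Toeplitz operator with symbol $f$. Hence the event
\[
\Omega=\{\supp\mu_M\subset B(0,R)\}
\]
has probability $1-o(1)$.

Finally, let $x(z)$ be the distance from $z$ to $\{f(\omega):\omega\in S^1,\ f'(\omega)=0\}$. When $m=1$ set $x\equiv1$.

\begin{lemma}\label{lem:mass}
For $z\in\BB$ and $y>0$ we have $\mu(B(z,y))\ll y(y+x(z))^{1/m-1}$ and $\mu(x\le y)\ll y^{1/m}$. For $y\ge1/n$,
\begin{equation}\label{eq:HS}
\int\max\{|z-w|,y\}^{-2}\,d\mu_n(w)\ll y^{-1}(y+x(z))^{1/m-1}.
\end{equation}
\end{lemma}

\begin{proof}
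Taylor expansion at the critical points gives $|f'(\omega)|\gg x(f(\omega))^{1-1/m}$ on $S^1$. The length of $\Gamma$ in a disk of radius $y$, counted with multiplicity, is $O(y)$. This proves the first bound when $m=1$ or $y\le x(z)/2$. It also gives $\mu(y/2<x\le y)\ll y^{1/m}$, and summing proves the second bound. If $y>x(z)/2$, then $B(z,y)\subset\{x\le3y\}$, so the first bound follows from the second. For $y\ge1/n$ the first bound passes to $\mu_n$ by the coupling, and \eqref{eq:HS} follows by summing over dyadic annuli.
\end{proof}

\subsection{Overview of the methods and related works}
As in \cite{OW,SV}, we compare $M$ with a perturbed circulant matrix. Outside a neighborhood of $\Gamma$ of variable width $h$, the potentials $\LL_M$ and $\LL_\mu$ typically agree up to $O(\ell)$. Theorem \ref{thm:T} turns this into a cost $\ell+\int h^p\,d\mu$, and the integral produces $\tau_p$.

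For general measures in the plane, an error $\eps$ in the potential gives a transport cost of order only $\sqrt\eps$; compare \cite{ST}, and \cite{Jalowy} for the circular law. Linear bounds are known for the discrepancy on curves up to a logarithm \cite{AB}, and Wasserstein inequalities of Erd\H os--Tur\'an type are known on the circle \cite{Graham}. Theorem \ref{thm:T} loses no logarithm and allows cusps and self-intersections. We borrow several ideas. Combining an upper bound everywhere with a lower bound at selected points is the strategy of \cite{SV}. The atomic decomposition in Lemma \ref{lem:disc} is a one-dimensional case of the description of Hardy--Sobolev functions in \cite{KS}. The passage to $p>1$ follows Peyre \cite{Peyre} and Ledoux \cite{Ledoux}. The small ball estimate in Appendix \ref{app:det} adapts the distance lemma of \cite{TV2}.

\section{Upper bounds}\label{sec:upper}

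In this section $\ee$ is the defect of $(\mu,\mu_M)$.

\begin{proposition}\label{prop:defect}
Let $h$ be a width function with $h\ge h_0$ for a number $h_0\ge1/n$. Suppose that
\begin{equation}\label{eq:beta}
\beta(z):=t\int\max\{|z-w|,h(z)\}^{-2}\,d\mu_n(w)\le\frac18\qquad(z\in\BB).
\end{equation}
Then there is a constant $C_1$ such that
\[
\E\Bigl[\mathbf 1_\Omega\int_\BB\frac{(\ee-C_1\ell)_+}{r}\,d^2z\Bigr]\ll\frac{\ell t}{h_0}+n^{-3}.
\]
\end{proposition}

\begin{proof}
Fix $z\in\BB$ and let $B=\Cc-z$. By Lemma \ref{lem:second},
\[
\E|\det(B+\delta E)|^2=\int_0^\infty e^{-s}\prod_j\bigl(|\lambda_j'-z|^2+s\delta^2\bigr)\,ds\le e^{2n\LL^h_{\mu_n}(z)}\int_0^\infty e^{-s+\beta(z)s}\,ds .
\]
By Markov's inequality and the Tao--Vu bound, there is a constant $b$ such that, with probability $1-O(n^{-10})$,
\begin{equation}\label{eq:good}
\|E\|\le n^6,\qquad\sigma_{\min}(M-z),\ \sigma_{\min}(B+\delta E)\ge n^{-b},\qquad\LL_{\Cc+\delta E}(z)\le\LL^h_{\mu_n}(z)+5\ell .
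\end{equation}
Assume \eqref{eq:good}. By \eqref{eq:rank} with $\eta=0$, we have $|\LL_M(z)-\LL_{\Cc+\delta E}(z)|\ll\ell$. With \eqref{eq:BV} this gives $\LL_M(z)\le\LL_\mu^h(z)+O(\ell)$.

For the lower bound let $z\in G$, so that $\beta(z)=\delta^2\|B^{-1}\|_2^2$. We let the strength of the noise vary over the complex plane. Put
\[
Z(\zeta)=\frac{\det(B+\zeta\delta E)}{\det B},\qquad J=\avg_{|\zeta|=2}|Z(\zeta)-1| .
\]
By \eqref{eq:var}, $\E J^2\le8\beta(z)$. Let $\zeta_i$ be the zeros of $Z$ in $B(0,2)$. Since $Z(0)=1$, Jensen's formula gives
\begin{equation}\label{eq:jensen}
\avg_{|\zeta|=2}\log^-|Z|+\sum_i\log\frac2{|\zeta_i|}=\avg_{|\zeta|=2}\log^+|Z|\le J .
\end{equation}
The matrix $B+\zeta_i\delta E$ is singular, so \eqref{eq:good} implies $|\zeta_i-1|\ge n^{-b-6}$. Let $g$ be the Green function of $B(0,2)$. Then $g(1,\zeta_i)\ll\log n\cdot\log(2/|\zeta_i|)$. Indeed, for $|\zeta_i|\le3/2$ we have $g(1,\zeta_i)\ll\log n$, and for $|\zeta_i|>3/2$ Harnack's inequality gives $g(1,\zeta_i)\ll g(0,\zeta_i)$. The Poisson--Jensen formula and \eqref{eq:jensen} now yield
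\[
\log|Z(1)|\ge-3\avg_{|\zeta|=2}\log^-|Z|-\sum_ig(1,\zeta_i)\ge-O(J\log n).
\]

Thus, on the event \eqref{eq:good}, $\ee(z)\le C_1\ell$ if $z\notin G$, and $\ee(z)\le C_1\ell(1+J^2)$ if $z\in G$. By the last bound in \eqref{eq:geom}, $\int_{\BB\cap G}\beta/r\,d^2z\ll t/h_0$. The set of $z$ at which \eqref{eq:good} fails contributes $O(n^{-3})$ in expectation, by \eqref{eq:exc}.
\end{proof}

\subsection{Proof of the upper bound in \eqref{eq:mainp}}
For a large constant $K_1$ put
\begin{equation}\label{eq:h1}
x_1=K_1t^{m/(2m-1)},\qquad h_1=\frac{x_1}{2K}\Bigl(1+\frac x{x_1}\Bigr)^{1/m-1}.
\end{equation}
The function $h_1$ is $1/(2K)$-Lipschitz, and $x_1+x\le8K(h_1+x)$. If $h\ge\max\{h_1,1/n\}$, then \eqref{eq:HS} gives
\[
\beta\ll\frac t{h_1}(x_1+x)^{1/m-1}=2Kt\,x_1^{1/m-2}=2KK_1^{1/m-2}.
\]
So \eqref{eq:beta} holds once $K_1$ is large. If $m=1$, then $h_1\ll t$. If $m\ge2$, Lemma \ref{lem:mass} gives
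\[
\int h_1^p\,d\mu\ll x_1^{p+1/m}\sum_{j\ge0:\ 2^jx_1\ll1}2^{j(1-p(m-1))/m}.
\]
The sum is bounded unless $(m,p)=(2,1)$, in which case it is $O(\log(1/t))$. In all cases $\int h_1^p\,d\mu\ll\tau_p$.

Take $h=h_0+h_1$ with $h_0=(\tau_p+\ell)^{1/p}$. Since $\tau_p\ge t^p$, we have $t\le h_0$. We claim that $\ell t/h_0=o(h_0^p)$. If $t^p\le1/n$, this holds because $t/h_0\le(\log n)^{-1/p}$. Otherwise $t^p\ge n^{c-1}$ for some $c>0$, and $\ell=o(h_0^p)$. By Proposition \ref{prop:defect} and Markov's inequality, with probability $1-o(1)$ the event $\Omega$ holds and $\int_\BB(\ee-C_1\ell)_+/r\,d^2z\le h_0^p$. Theorem \ref{thm:T}(i) with $\eps=C_1\ell$ then gives $W_p(\mu_M,\mu)^p\ll\tau_p+\ell$. \qed

\section{Lower bounds}\label{sec:lower}

The measure $\mu$ dominates a multiple of arc length on some smooth arc. Any $n$ disks of radius $c/n$ cover at most half of this arc when $c$ is small. Hence we always have
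\begin{equation}\label{eq:trivial}
W_p(\mu_M,\mu)\ge W_1(\mu_M,\mu)\gg1/n .
\end{equation}
The other lower bounds use potentials as test functions, through the identity
\begin{equation}\label{eq:recip}
\int\LL_\lambda\,d(\nu-\nu_0)=\int(\LL_\nu-\LL_{\nu_0})\,d\lambda .
\end{equation}

\subsection{The effect of winding}
Suppose $\iota=1$. We show that $W_1(\mu_M,\mu)\gg\ell$. Let $D$ be a closed disk disjoint from $\Gamma$ on which the winding number is $q\ne0$. Transposing if necessary, assume $q\ge1$.

For $z\in D$ factor $\zeta^k(f(\zeta)-z)=P(\zeta)Q(\zeta)$, where the monic polynomial $P$ carries the $k+q$ zeros in $\D$. Expand $\zeta^{k+q}/P(\zeta)=\sum_{l\ge0}v_l\zeta^{-l}$. Then $v_0=1$, and $v_l$ decays exponentially, uniformly in $z\in D$. The product $(f-z)\sum_lv_l\zeta^{n-l}=\zeta^{n+q}Q$ contains none of the powers $\zeta,\dots,\zeta^n$. So $A-z$ maps $(v_{n-1},\dots,v_0)^{\mathrm T}$ to an exponentially small vector, and $\sigma_n(A-z)\le\delta$.

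Also $\sigma_{j+2k}(A-z)\le\sigma_j(\Cc-z)$, and all singular values of $\Cc-z$ are $\Theta(1)$. Lemma \ref{lem:second} gives
\[
\E\Bigl|\frac{\det(M-z)}{\det(\Cc-z)}\Bigr|^2\ll\delta^2\int_0^\infty(1+s)^{2k+1}e^{-s+O(ts)}\,ds\ll\delta^2 .
\]
With probability $1-O(\delta)$, the average of the squared ratio over $D$ is at most $\delta$. By concavity of the logarithm, $\avg_D(\LL_M-\LL_\Cc)\le-\gamma\ell/2$. The potential of the uniform measure on $D$ is Lipschitz, so \eqref{eq:recip} gives $W_1(\mu_M,\mu_n)\gg\ell$. Since $W_1(\mu_n,\mu)\ll1/n$, the claim follows.

\subsection{The effect of the size of the noise}
It remains to prove $W_p(\mu_M,\mu)^p\gg\tau_p$. Write $u=\LL_M-\LL_\mu$.

\begin{proposition}\label{prop:gain}
Uniformly in $z\in\BB$ and $\eta\in[0,1]$, with probability $1-O(n^{-10})$,
\begin{equation}\label{eq:gain}
u(z)\ge\frac13\mu(B(z,\eta))-\frac{32\eta^2}{t}-O\Bigl(\frac{\log^3n}{n}\Bigr).
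\end{equation}
\end{proposition}

\begin{proof}
Since $\delta^2/t=1/n$, we may assume $\eta\ge\delta$. Delete $N_0$ rows of $\Cc-z$, including the first $k$ and the last $k$, and call the result $B$. The corresponding rows of $M-z$ form a matrix $B+\delta X$. Every row of $M-z$ has distance at least $\sigma_{\min}(M-z)$ from the span of the others. Therefore
\[
|\det(M-z)|^2\ge\sigma_{\min}(M-z)^{2N_0}\det\bigl((B+\delta X)(B+\delta X)^*\bigr).
\]
By Fischer's inequality, $\det(BB^*+\eta^2)\ge e^{-O(N_0)}\prod_j(|\lambda_j'-z|^2+\eta^2)$. Lemma \ref{lem:vol}, the Tao--Vu bound, and \eqref{eq:BV} now give
\[
u(z)\ge\frac12\int\log\Bigl(1+\frac{\eta^2}{|z-w|^2}\Bigr)d\mu(w)-\frac{32\eta^2}t-O\Bigl(\frac{\log^3n}n\Bigr).
\]
This implies \eqref{eq:gain}, because $\frac12\log2>\frac13$.
\end{proof}

We will integrate \eqref{eq:gain}, with a deterministic $\eta=\eta(z)$, against measures $\lambda$ on $\BB$ of mass $O(1)$ that satisfy $\int\log^2|z-w|\,d\lambda(z)\ll\log^2n$ for $w\in\BB$. With probability $1-O(1/n)$, the set where \eqref{eq:gain} fails has $\lambda$-measure at most $n^{-9}$. On $\Omega$, the Cauchy--Schwarz inequality then shows that the integrated inequality holds up to an error $O(n^{-4})$. We work on these events. Let $\omega_*\in S^1$ attain the multiplicity $m$, and put $z_*=f(\omega_*)$.

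\smallskip
\emph{Case 1: $m\ge2$ and $(m,p)\ne(2,1)$.} Let $y=c_1t^{m/(2m-1)}$ with $c_1$ small, so that $\tau_p=\Theta(y^{p+1/m})$. If $y^{1/m}\le\log^4n/n$, then $\tau_p^{1/p}\ll y\ll1/n$ and \eqref{eq:trivial} suffices. Otherwise let $\lambda$ be the uniform probability measure on $B(z_*,y)$, and take $\eta=2y$. We have $\mu(B(z_*,y))\gg y^{1/m}$ and $y^2/t=c_1^{2-1/m}y^{1/m}$. For small $c_1$ it follows that $\int u\,d\lambda\gg y^{1/m}$.

The potential $\LL_\lambda$ is an increasing function of the distance $\varrho$ to $z_*$, with derivative at most $1/\max\{y,\varrho\}$. Hence
\[
\LL_\lambda(z)-\LL_\lambda(w)\le\frac{|z-w|}{\max\{y,|w-z_*|\}}.
\]
Integrate this against an optimal coupling of $\mu_M$ and $\mu$. Let $p'$ be the exponent conjugate to $p$. By \eqref{eq:recip}, H\"older's inequality, and $\mu(B(z_*,\varrho))\ll\varrho^{1/m}$, we get
\[
y^{1/m}\ll W_p(\mu_M,\mu)\,y^{1/(mp')-1}.
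\]
This is the desired bound.

\smallskip
\emph{Case 2: $m=1$, or $(m,p)=(2,1)$.} It suffices to take $p=1$. By \eqref{eq:trivial} we may assume $\gamma<1$ if $m=1$, and $\gamma\le1$ if $m=2$. Choose Cartesian coordinates centered at $z_*$, with first axis tangent to an arc of $\Gamma$ that starts at the parameter $\omega_*$. This arc is the graph of a $C^{1,1/2}$ function $g$ on some interval $[0,y_0]$, where $y_0\le1$ and $g(0)=g'(0)=0$. On it, $\mu$ dominates $cy^{1/m-1}dy$. Extend $g$ by zero to $y<0$.

Let $\varrho=y_0$ if $m=1$, and $\varrho=t^{1/3}$ if $m=2$. Fix a smooth $\chi:\mathbb R\to[0,1]$ supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$. Let $\lambda$ be the measure $\chi(y/\varrho)\,dy$ on the graph. The Cauchy integral of a compactly supported H\"older density on a $C^{1,1/2}$ graph is bounded, by the Plemelj--Privalov theorem \cite{Mus}. Applied after rescaling by $\varrho$, this gives $\Lip(\LL_\lambda)\ll1$.

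For $t^{m/(2m-1)}\le y\le\varrho/2$ take $\eta=c_1ty^{1/m-1}$, which is at most $c_1y$. At the corresponding point $z$ of the graph, $\mu(B(z,\eta))\gg\eta y^{1/m-1}$. For other $y$ take $\eta=0$. If $c_1$ is small, then
\[
\int u\,d\lambda\ge c\,t\int_{t^{m/(2m-1)}}^{\varrho/2}y^{2/m-2}\,dy-O\Bigl(\frac{\varrho\log^3n}{n}+n^{-4}\Bigr)\gg\tau_1 .
\]
By \eqref{eq:recip}, $W_1(\mu_M,\mu)\gg\tau_1$. This proves all the lower bounds in Theorem \ref{thm:main}. \qed

\section{Symbols without winding}\label{sec:nowind}

Suppose $\iota=0$. We show that $W_1(\mu_M,\mu)\ll\tau_1+1/n$.

First, $m\ge2$. Otherwise the arc length parametrization $g$ of the curve is real analytic on $\mathbb R$. Near all but finitely many of its points, $\Gamma$ is a single analytic arc. The winding numbers on its two sides differ by the signed number of times that $g$ traverses it, so $g$ traverses it in both directions. Then $g(s)=g(s_0-s)$ on an interval, and hence on $\mathbb R$. This forces $g'(s_0/2)=0$, a contradiction.

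Consequently $\tau_1\gg\ell$ when $\gamma\le1$, and Section \ref{sec:upper} applies. From now on let $\gamma>1$.

\subsection{The unperturbed determinant}
Write $f=\sum_{j=-k_-}^{k_+}a_j\zeta^j$ with $a_{k_+}a_{-k_-}\ne0$. Here $k_\pm\ge1$, since a non-constant polynomial in $\zeta$ or in $1/\zeta$ has $\iota=1$. Let $\zeta_i=\zeta_i(z)$ be the $k_++k_-$ roots of $\zeta^{k_-}(f(\zeta)-z)$. For bounded $z$ they are bounded away from $0$ and $\infty$. Let $\rho(z)$ be the minimum of $1/2$ and the distance from $z$ to the finite set where two roots coincide. When $\rho(z)>0$, Widom's formula \cite[Theorem 2.8]{BG} states that
\[
\det(A-z)=\sum_{|S|=k_+}C_Sw_S^n,\qquad w_S=(-1)^{k_+}a_{k_+}\prod_{i\in S}\zeta_i,\qquad C_S=\prod_{i\in S}\zeta_i^{k_-}\prod_{i\in S,\,j\notin S}(\zeta_i-\zeta_j)^{-1}.
\]
The discriminant is a non-zero polynomial in $z$. So there is a constant $C_2$ with $\rho^{C_2}\le|C_S|\le\rho^{-C_2}$ on $2\BB$.

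By Jensen's formula, $\LL_\mu(z)=\log|a_{k_+}|+\sum_i\log^+|\zeta_i|$. Thus $|w_S|\le e^{\LL_\mu(z)}$ for all $S$. For $z\notin\Gamma$ the set $S_0=\{i:|\zeta_i|>1\}$ has $k_+$ elements, because $\iota=0$, and $|w_{S_0}|=e^{\LL_\mu(z)}$. Since $|\log|\zeta_i||\gg\dd(z)$, every other $S$ has $|w_S|\le e^{\LL_\mu(z)-2c_0\dd(z)}$ for a constant $c_0>0$. Hence, on $\BB$,
\begin{equation}\label{eq:widom}
|\det(A-z)|\ll\rho^{-C_2}e^{n\LL_\mu},\qquad \det(A-z)=C_{S_0}w_{S_0}^n\bigl(1+O(\rho^{-2C_2}e^{-2c_0n\dd})\bigr),
\end{equation}
the second formula holding off $\Gamma$.

The function $\psi=\frac1n\log|C_{S_0}|$ is harmonic off $\Gamma$, and $|\psi|\ll\frac1n\log(1/\rho)$. The roots continue analytically to $B(z,\rho(z)/2)$. The gradient estimate for harmonic functions on that disk gives $|\nabla\psi|\ll\log(1/\rho)/(n\rho)$. Therefore
\begin{equation}\label{eq:gradpsi}
\int_{\BB\setminus\Gamma}|\nabla\psi|\,d^2z\ll1/n .
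\end{equation}

\subsection{The noise}
Let $c>0$ be small in terms of $\gamma-1$, $k$ and $C_2$. Put $\mathcal I(z)=\int|z-w|^{-1}d\mu_n(w)$. We claim that if $z\in\BB$, $\rho(z)\ge n^{-c}$ and $\mathcal I(z)\le n^c$, then with probability $1-O(n^{-c})$,
\begin{equation}\label{eq:noise}
|\det(M-z)-\det(A-z)|\le n^{-c}\rho^{C_2}e^{n\LL_\mu(z)}.
\end{equation}

Let $B=\Cc-z$. The circulant matrix $B^{-1}$ has entries at most $n^c$, rows and columns of norm at most $n^{1/2+c}$, and $\|B^{-1}\|_2\le n^{1+c}$. Write $A-\Cc=PTP^*$, where $P$ consists of $2k$ columns of the identity and $\|T\|\ll1$. Let $B_\alpha=B+\alpha PTP^*$. For $|\alpha|=n^{-2c}$ we have $\|\alpha TP^*B^{-1}P\|\le1/2$. The Woodbury formula and the corresponding determinant identity give $\|B_\alpha^{-1}\|_2\ll n^{1+c}$ and $|\det B_\alpha|\ll|\det B|$. Moreover,
\[
|\det B|=|a_{k_+}|^n\prod_i|\zeta_i^n-1|\ll e^{n\LL_\mu(z)}.
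\]
By \eqref{eq:var}, the function $H(\alpha)=\det(B_\alpha+\delta E)-\det B_\alpha$ satisfies $\E|H(\alpha)|^2\ll n^{2-2\gamma+2c}e^{2n\LL_\mu(z)}$ on the circle $|\alpha|=n^{-2c}$. It is a polynomial of degree at most $2k$, so Parseval's identity gives
\[
\E|H(1)|^2\ll n^{2-2\gamma+(8k+2)c}e^{2n\LL_\mu(z)}.
\]
The claim follows from Markov's inequality.

\subsection{Completion of the proof of Theorem \ref{thm:main}}
With $h_1$ as in \eqref{eq:h1} and a large constant $K_2$, take the width function
\[
h=\frac1n+h_1+\frac{K_2}n\log\frac1{\rho+2KK_2/n}.
\]
Lemma \ref{lem:mass} gives $\int\log(1/\rho)\,d\mu\ll1$, so $\int h\,d\mu\ll\tau_1+1/n$. Where $\rho\ge n^{-c}$ we have $h_1\ll tn^c\ll1/n$, because $x\ge\rho$. On this set, therefore,
\[
\frac{K_2}{2n}\log\frac1\rho\le h\ll\frac1n\log\frac1\rho .
\]

Let $\XX\subset\BB$ be the set where $\rho<n^{-c}$, or $\mathcal I>n^c$, or \eqref{eq:noise} fails. By \eqref{eq:geom}, $\E\int_\XX r^{-1}d^2z\ll n^{-c}\log^2n$. Proposition \ref{prop:defect} applies with $h_0=1/n$, and its bound is $o(1/n)$ because $\gamma>1$. We have $\ee\le C_1\ell+(\ee-C_1\ell)_+$. We also have $|\psi|\ll\ell$ outside $\{\rho<n^{-2}\}$, and this set contributes $O(n^{-3})$ to $\int|\psi|/r\,d^2z$. So with probability $1-o(1)$,
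\begin{equation}\label{eq:excX}
\int_\XX\frac{\ee+|\psi|\mathbf 1_G}{r}\,d^2z\le\frac1n .
\end{equation}

If $K_2$ is large, \eqref{eq:widom} and \eqref{eq:noise} give
\[
\ee\ll\frac{\log(1/\rho)}n\quad\text{on }\BB\setminus\XX,\qquad|\LL_M-\LL_\mu-\psi|\ll\frac{e^{-c_0n\dd}+n^{-c}}n\quad\text{on }(\BB\cap G)\setminus\XX .
\]
The first bound shows that $\ee/r\ll1$ on $\BB\setminus\XX$. By \eqref{eq:area}, the part of $(\BB\setminus\XX)\cap\{\dd\le Kh\}$ where $2^{-j-1}<\rho\le2^{-j}$ has area $O(j2^{-j}/n)$, and these areas sum to $O(1/n)$. The second bound, divided by $r$, has integral $O(1/n)$ by \eqref{eq:area}. Together with \eqref{eq:gradpsi} and \eqref{eq:excX}, Theorem \ref{thm:T}(ii) gives $W_1(\mu_M,\mu)\ll\tau_1+1/n$. \qed

\section{General perturbations}\label{sec:general}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We work on the event $\|F\|\le a:=C_0n^{-\gamma}$. All measures then lie in $B(0,R)$, so it suffices to treat $p=1$. In the Fourier basis write $\Cc+F=\Lambda+F'$, where $\Lambda$ is diagonal and $F'$ has zero diagonal. Then $\|F'\|\le2a$, and the entries $\Lambda_j$ of $\Lambda$ satisfy $|\Lambda_j-\lambda_j'|\le a$. Let $\nu_0=\mu_\Lambda$, so that $W_1(\nu_0,\mu)\ll a+1/n$. Take the constant width $h=3a+1/n$, and put
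\[
\Psi(z)=h^2\int\max\{|z-w|,h\}^{-2}\,d\nu_0(w).
\]

Let $z\in\BB$. By \eqref{eq:rank} with $\eta=h$ and Hadamard's inequality,
\[
\LL_{A+F}(z)\le O(\ell)+\frac1{2n}\sum_j\log\bigl(|\Lambda_j-z|^2+a^2+h^2\bigr)\le O(\ell)+\LL^h_{\nu_0}(z)+\Psi(z).
\]
If $z\in G$, the matrix $Y=(\Lambda-z)^{-1}F'$ has trace zero and norm at most $1/2$. Hence
\[
\bigl|\log|\det(I+Y)|\bigr|\le\sum_j|\lambda_j(Y)|^2\le\|Y\|_2^2\le n\Psi(z).
\]
Let $\XX=\{z\in\BB:\sigma_{\min}(A+F-z)\le n^{-\kappa}\}$. It lies in the disk $|z|\le1+\sum_j|a_j|$. For $z\in(\BB\cap G)\setminus\XX$, \eqref{eq:rank} with $\eta=0$ gives
\[
\LL_{A+F}(z)\ge\LL_{\Cc+F}(z)-O(\ell)\ge\LL_{\nu_0}(z)-\Psi(z)-O(\ell).
\]

The defect of $(\nu_0,\mu_{A+F})$ therefore satisfies $\ee\le O(\ell)+\Psi$ on $\BB\setminus\XX$. By \eqref{eq:geom}, $\int_\BB\Psi/r\,d^2z\ll h$. By \eqref{eq:exc} and Markov's inequality, $\int_\XX\ee/r\,d^2z\ll n^{-3}+n^{-\alpha}\log^3n$ with probability $1-o(1)$. Theorem \ref{thm:T}(i) completes the proof.
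\end{proof}

\appendix

\section{Proof of Theorem \ref{thm:T}}

\subsection{A lemma on simply connected domains}
We use two classical facts about the Hardy space $H^1$ of the disk \cite[Chapter II]{Garnett}. The non-tangential maximal function of $g\in H^1$ has $L^1$ norm $O(\|g\|_{H^1})$. Also, if a positive measure $\varpi$ on $\D$ satisfies $\varpi(B(\zeta,y))\ll y$ for all $\zeta\in S^1$ and $y>0$, then $\int|g|\,d\varpi\ll\|g\|_{H^1}$. The latter is Carleson's embedding theorem.

\begin{lemma}\label{lem:disc}
Let $U$ be a bounded simply connected domain whose boundary consists of finitely many segments and circular arcs. Let $P$ be its perimeter, with slits counted twice. Let $v,\phi$ be smooth real functions on $\C$ with $|\nabla\phi|\le1$. If $\Delta v\ge0$ and $|v|\le1$ in $U$, then
\[
\Bigl|\int_U\nabla v\cdot\nabla\phi\,d^2z\Bigr|\ll P,
\]
with an absolute constant.
\end{lemma}

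\begin{proof}
Let $\Psi:\D\to U$ be conformal, so that $\|\Psi'\|_{H^1}\ll P$. By dominated convergence we may replace $\Psi(z)$ by $\Psi(\varrho z)$ with $\varrho<1$, which is smooth up to the boundary. Put $V=v\circ\Psi$, $\Phi=\phi\circ\Psi$ and $g=\Psi'$, so that $|\nabla\Phi|\le|g|$. Let $\Phi^*$ be the harmonic extension of $\Phi|_{S^1}$. Put $g_1=2\partial_z\Phi^*$, which is holomorphic with $|g_1|=|\nabla\Phi^*|$. By conformal invariance and Green's formula, the integral in question equals
\begin{equation}\label{eq:green}
\int_{S^1}V\,\partial_r\Phi^*\,|dz|-\int_\D(\Phi-\Phi^*)\,d\lambda,\qquad\text{where }d\lambda=\Delta V\,d^2z\ge0 .
\end{equation}

\emph{Step 1: $\|g_1\|_{H^1}\ll P$.} For $\zeta\in S^1$, let $\mathcal N(\zeta)$ be the maximum of $|g|$ on the convex hull of $\zeta$ and $\overline{B(0,1/2)}$. The function $\mathcal N$ is continuous, and its mean $\alpha$ is $O(P)$. Joining $\zeta$ and $\zeta'$ through a nearby common point of their hulls gives
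\[
|\Phi(\zeta)-\Phi(\zeta')|\ll|\zeta-\zeta'|\bigl(\mathcal N(\zeta)+\mathcal N(\zeta')\bigr).
\]
For $j\ge0$ let $O_j=\{\mathcal N>2^j\alpha\}$, a proper open subset of $S^1$. Let $\Phi_j$ equal $\Phi$ off $O_j$ and be linear in the angle on each component of $O_j$. Then $\Phi_j$ is $O(2^j\alpha)$-Lipschitz, and $\Phi_j=\Phi$ for large $j$. The angular derivative of $\Phi_{j+1}-\Phi_j$ vanishes off $O_j$, is $O(2^j\alpha)$, and has mean zero on each component of $O_j$.

If a function is supported on an arc $I$, has mean zero, and is bounded by $1$, then it and its conjugate function have $L^1$ norm $O(|I|)$. The term $\Phi_0'$ is handled by the $L^2$ bound for conjugation. It follows that $\partial_\theta\Phi$ and its conjugate function $\pm\partial_r\Phi^*$ have $L^1(S^1)$ norm
\[
O\Bigl(\alpha+\sum_j2^j\alpha|O_j|\Bigr)=O(P).
\]
This proves Step 1 and bounds the first term in \eqref{eq:green}.

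\emph{Step 2: the second term.} Since $|V|\le1$, the Green potential of $\lambda$ is bounded. For $\zeta\in S^1$, $y\le2$ and $w\in B(\zeta,y)\cap\D$, the Green function of $\D$ at the pair $((1-y/2)\zeta,w)$ is $\gg(1-|w|)/y$. Hence, for all $y>0$,
\begin{equation}\label{eq:carl}
\int_{B(\zeta,y)}(1-|w|)\,d\lambda(w)\ll y .
\end{equation}
The function $\Phi-\Phi^*$ vanishes on $S^1$, and its gradient is at most $|g|+|g_1|$. A ray from $w$ within angle $\pi/3$ of the outward direction leaves $\D$ within distance $2(1-|w|)$. Integrating along these rays and averaging gives
\[
\int_\D|\Phi-\Phi^*|\,d\lambda\ll\int_\D(|g|+|g_1|)\,d\varpi,\qquad d\varpi(z)=\Bigl(\int\frac{\mathbf 1_{|z-w|\le2(1-|w|)}}{|z-w|}\,d\lambda(w)\Bigr)d^2z .
\]

We check that $\varpi(B(\zeta,y))\ll y$. The relevant points $w$ with $1-|w|\le2y$ lie in $B(\zeta,5y)$, and each contributes $O(1-|w|)$. By \eqref{eq:carl} their total is $O(y)$. For $j\ge1$, the relevant points with $2^jy<1-|w|\le2^{j+1}y$ lie in $B(\zeta,5\cdot2^jy)$, so they have $\lambda$-mass $O(1)$. They are at distance at least $2^{j-1}y$ from $B(\zeta,y)$, so each contributes $O(2^{-j}y)$. Summing over $j$ gives the bound. Carleson's embedding theorem and Step 1 finish the proof.
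\end{proof}

\subsection{Smoothing and local estimates}
Let $s=r/100$, which is $1/50$-Lipschitz. Choose a maximal family of disjoint disks $B(z_i,s_i/3)$ with $|z_i|\le3R$, where $s_i=s(z_i)$. The finitely many disks $B_i=B(z_i,s_i)$ cover $\overline{B(0,3R)}$, and the disks $21B_i$ have bounded overlap. Moreover $10B_i\subset\BB$, and on $10B_i$ we have $0.8s_i\le s\le1.2s_i$ and $h\le120s_i/K$. By \eqref{eq:area} and the choice of $K$, the set $G$ contains at least half of $B_i$.

Let $\rho_w$ be a fixed smooth radial probability density, translated and scaled to be supported in $B(w,s(w))$. Let $\hat\rho_w$ be the uniform probability measure on $B(w,14s(w))$. Define
\[
\tilde\nu=\int\rho_w\,d\nu(w),\qquad\tilde\nu_0=\int\rho_w\,d\nu_0(w),\qquad\hat\nu_0=\int\hat\rho_w\,d\nu_0(w),\qquad\tilde u=\LL_{\tilde\nu}-\LL_{\tilde\nu_0}.
\]
These measures are supported in $B(0,2R)$, and $\tilde u$ is smooth. The density of $\hat\nu_0$ on $B_i$ is $\gg\nu_0(10B_i)/s_i^2$. Let $\ee_i=\avg_{10B_i}\ee$.

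Call $i$ \emph{near} if $\dd(z_i)\le20s_i$, and \emph{far} otherwise. If $i$ is near, then $10B_i\subset\{\dd\le Kh\}$. In this case $21B_i$ also contains a piece of length $s_i$ of one of the $N$ graphs, so
\begin{equation}\label{eq:near}
\sum_{i\text{ near}}s_i\ll1 .
\end{equation}
If $i$ is far, then $10B_i\subset G$ and $\nu_0(10B_i)=0$, and $\tilde u$ is subharmonic on $B_i$.

\begin{lemma}\label{lem:local}
On $B_i$ we have $|\tilde u|+s_i|\nabla\tilde u|\ll\ee_i+\nu_0(10B_i)$. If $i$ is far, then also $s_i|\nabla\tilde u|\ll\avg_{10B_i}|\LL_\nu-\LL_{\nu_0}-a|$ on $B_i$ for every $a\in\mathbb R$.
\end{lemma}

\begin{proof}
Write $B=B_i$ and $\omega=\ee_i+\nu_0(10B)$. Define the harmonic function on $10B$
\[
H(z)=\nu_0(10B)\log s_i+\int_{\C\setminus10B}\log|z-w|\,d\nu_0(w).
\]
On $9B$ we have
\[
\LL^h_{\nu_0}(z)-H(z)=\int_{10B}\log\frac{\max\{|z-w|,h(z)\}}{s_i}\,d\nu_0(w).
\]
This is at most $3\nu_0(10B)$, and its negative part has average $O(\nu_0(10B))$ on $B$. Consider the subharmonic function $v=\LL_\nu-H$. By the sub-mean inequality, $v\le C\omega$ on $8B$. Averaging over $B\cap G$ gives a point $z_0\in B$ with $v(z_0)\ge-C\omega$.

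By the Riesz decomposition on $8B$, the function $C\omega-v$ is a non-negative harmonic function plus the Green potential of $\nu$. Evaluating at $z_0$ gives $\nu(7B)\ll\omega$. The harmonic function plus the Green potential of $\nu|_{8B\setminus7B}$ is non-negative and harmonic on $7B$. By Harnack's inequality it is $O(\omega)$ on $3B$. Thus
\[
v(z)=H_1(z)+\int_{7B}\log\frac{|z-w|}{s_i}\,d\nu(w)\qquad(z\in3B),
\]
where $H_1$ is harmonic and $O(\omega)$ on $3B$.

For $w\notin7B$ the support of $\rho_w$ misses $3B$, so smoothing does not change the potential of $w$ there. With $L_w=\LL_{\rho_w}-\log s_i$, we obtain on $3B$
\[
\tilde u=H_1+\int_{7B}L_w\,d\nu(w)-\int_{10B}L_w\,d\nu_0(w).
\]
Since $|L_w|+s_i|\nabla L_w|\ll1$ on $3B$ for $w\in10B$, the first claim follows. If $i$ is far, then $H=\LL_{\nu_0}$ on $10B$. The same argument applied to $v-a$ proves the second claim.
\end{proof}

\subsection{Proof of part (i)}
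Put $\mathcal E=\eps+\int_\BB(\ee-\eps)_+/r\,d^2z$. We first show that every real Lipschitz function $\phi$ satisfies
\begin{equation}\label{eq:key}
\Bigl|\int\phi\,d(\tilde\nu-\hat\nu_0)\Bigr|\ll\mathcal E\Lip(\phi)+\int s|\nabla\phi|\,d\hat\nu_0 .
\end{equation}
By mollifying, subtracting $\phi(0)$, and cutting off outside $B(0,2R)$, we may assume that $\phi$ is smooth and supported in $B(0,3R)$. We normalize $\Lip(\phi)\le1$. Poincar\'e's inequality on each disk $B(w,14s(w))$ gives $|\int\phi\,d(\tilde\nu_0-\hat\nu_0)|\ll\int s|\nabla\phi|\,d\hat\nu_0$. It remains to bound
\begin{equation}\label{eq:ibp}
\int\phi\,d(\tilde\nu-\tilde\nu_0)=-\frac1{2\pi}\int_{B(0,3R)}\nabla\phi\cdot\nabla\tilde u\,d^2z .
\end{equation}

Call $i$ \emph{bad} if it is near or if $\ee_i>2\eps$. In the latter case $\eps+\ee_i\le3\avg_{10B_i}(\ee-\eps)_+$. By \eqref{eq:near} and bounded overlap,
\begin{equation}\label{eq:bad}
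\sum_{i\text{ bad}}s_i(\eps+\ee_i)\ll\mathcal E .
\end{equation}
Lemma \ref{lem:local} and the lower bound on the density of $\hat\nu_0$ give
\[
\sum_{i\text{ bad}}\int_{B_i}|\nabla\phi||\nabla\tilde u|\,d^2z\ll\mathcal E+\int s|\nabla\phi|\,d\hat\nu_0 .
\]

Let $\mathcal K$ be the union of the closed bad disks, a shortest segment from the center of each of them to $\Gamma$, the circle $\partial B(0,3R)$, and a shortest segment from this circle to $\Gamma$. The segment from $z_i$ has length at most $100s_i$. The near disks cover the connected set $\Gamma$, so $\mathcal K$ is connected. Therefore the finitely many components of $B(0,3R)\setminus\mathcal K$ are simply connected. Their total perimeter is $O(1+\sum_{i\text{ bad}}s_i)$. They are covered by disks that are not bad, so on them $\tilde u$ is subharmonic and $O(\eps)$. By Lemma \ref{lem:disc} and \eqref{eq:bad}, they contribute $O(\mathcal E)$ to \eqref{eq:ibp}. This proves \eqref{eq:key}.

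Next we deduce that
\begin{equation}\label{eq:Wp}
W_p(\hat\nu_0,\tilde\nu)^p\ll\mathcal E+\int s^p\,d\hat\nu_0 .
\end{equation}
For $p=1$ this is Kantorovich--Rubinstein duality. For $p>1$ let $p'=p/(p-1)$ and
\[
Q_\theta\phi(z)=\inf_w\Bigl\{\phi(w)+\frac{|z-w|^p}{p\,\theta^{p-1}}\Bigr\}.
\]
By Kantorovich duality, $W_p(\hat\nu_0,\tilde\nu)^p/p$ is the supremum of $\int Q_1\phi\,d\tilde\nu-\int\phi\,d\hat\nu_0$ over bounded Lipschitz $\phi$. As the supports are bounded, we may require $\Lip(\phi)\ll1$. The function $Q_\theta\phi(z)$ is Lipschitz in $(\theta,z)$, satisfies $\Lip(Q_\theta\phi)\le\Lip(\phi)$, and solves $\partial_\theta Q_\theta\phi=-|\nabla Q_\theta\phi|^{p'}/p'$ almost everywhere; see \cite{Villani} for these facts.

Let $\nu_\theta'=(1-\theta)^p\hat\nu_0+(1-(1-\theta)^p)\tilde\nu$, an absolutely continuous measure. By \eqref{eq:key} and Young's inequality, for almost every $\theta\in(0,1)$,
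\begin{align*}
\frac d{d\theta}\int Q_\theta\phi\,d\nu'_\theta
&\le C\mathcal E+\int\Bigl(C(1-\theta)^{p-1}s|\nabla Q_\theta\phi|-\frac{(1-\theta)^p}{p'}|\nabla Q_\theta\phi|^{p'}\Bigr)d\hat\nu_0\\
&\le C\mathcal E+\frac{C^p}p\int s^p\,d\hat\nu_0 .
\end{align*}
Integrating over $\theta$ gives \eqref{eq:Wp}.

Finally we remove the smoothing. Since $s\ll h$ on $\supp\nu_0$, both $\int s^p\,d\hat\nu_0$ and $W_p(\nu_0,\hat\nu_0)^p$ are $O(\int h^p\,d\nu_0)$. Since $s$ is Lipschitz,
\begin{equation}\label{eq:unsmooth}
W_p(\nu,\tilde\nu)^p\le\int s^p\,d\nu\ll\int s^p\,d\tilde\nu\ll\int s^p\,d\hat\nu_0+W_p(\hat\nu_0,\tilde\nu)^p .
\end{equation}
The triangle inequality completes the proof of (i). \qed

\subsection{Proof of part (ii)}
By \eqref{eq:ibp}, $W_1(\tilde\nu_0,\tilde\nu)\ll\sum_i\int_{B_i}|\nabla\tilde u|\,d^2z$. By Lemma \ref{lem:local}, the near disks contribute
\[
O\Bigl(\int h\,d\nu_0+\int_{\BB\cap\{\dd\le Kh\}}\frac\ee r\,d^2z\Bigr).
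\]
For a far disk use the second part of Lemma \ref{lem:local} with $a=\avg_{10B_i}\psi$. By Poincar\'e's inequality,
\[
\int_{B_i}|\nabla\tilde u|\,d^2z\ll\int_{10B_i}\Bigl(|\nabla\psi|+\frac{|\LL_\nu-\LL_{\nu_0}-\psi|}r\Bigr)d^2z .
\]
Sum over $i$, note that $W_1(\tilde\nu_0,\hat\nu_0)\ll\int h\,d\nu_0$, and remove the smoothing by \eqref{eq:unsmooth}. \qed

\section{Proofs of Lemmas \ref{lem:second} and \ref{lem:vol}}\label{app:det}

For a matrix $Y$ write $\mathcal V(Y)=\det(YY^*)$. If $Y'$ is obtained by deleting the row $y$, then
\begin{equation}\label{eq:base}
\mathcal V(Y)=\mathcal V(Y')\,y\Pi y^*,
\end{equation}
where $\Pi$ projects onto the orthogonal complement of the rows of $Y'$.

\subsection{Proof of Lemma \ref{lem:second}}
If $y=b+\zeta\xi$, where $\xi$ is a row of $X$, then $\E\,y\Pi y^*=b\Pi b^*+|\zeta|^2\tr\Pi$. Apply this to one row after another. Let $\mathsf e_j$ be the $j$-th elementary symmetric function of the eigenvalues of $BB^*$, which is the sum of its principal minors of order $j$. We obtain
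\[
\E\,\mathcal V(B+\zeta X)=\sum_{j=0}^{n'}\frac{(n-n'+j)!}{(n-n')!}|\zeta|^{2j}\,\mathsf e_{n'-j}.
\]
The ratio of factorials is at least $j!=\int_0^\infty s^je^{-s}ds$, with equality if $n'=n$. This proves the first claim. In the square case put $\beta=|\zeta|^2\|B^{-1}\|_2^2$. Then $\det(BB^*+s|\zeta|^2)\le|\det B|^2e^{s\beta}$, and $\E\det(B+\zeta X)=\det B$ by multilinearity. So the left side of \eqref{eq:var} is at most $(1-\beta)^{-1}-1\le2\beta$. \qed

\subsection{Proof of Lemma \ref{lem:vol}}
We first show that for a row $\xi$ of $X$ and a non-zero positive semi-definite matrix $Q$,
\begin{equation}\label{eq:smallball}
\Prob\bigl(\xi Q\xi^*\le\tfrac1{16}\tr Q\bigr)\ll\exp(-c\tr Q/\|Q\|).
\end{equation}
Choose $T$ so that $\Prob(|\xi_1|\le T)\ge3/4$ and the variance of $\xi_1$ conditioned on this event is at least $1/2$. Let $S=\{i:|\xi_i|\le T\}$. By Hoeffding's inequality, $\sum_{i\in S}Q_{ii}\ge\frac12\tr Q$ except with probability $\exp(-\tr Q/(8\|Q\|))$. Condition on such a set $S$ and on the entries outside $S$. Then $(\xi Q\xi^*)^{1/2}$ is a convex, $\|Q\|^{1/2}$-Lipschitz function of independent variables bounded by $T$, and its second moment is at least $\frac14\tr Q$. By Talagrand's inequality \cite{Tal}, it deviates from its median by more than $y$ with probability at most $4\exp(-cy^2/\|Q\|)$. The median is therefore at least $\frac12(\tr Q)^{1/2}-O(\|Q\|^{1/2})$, and \eqref{eq:smallball} follows.

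Let $n'=n-N_0$, and let $X'$ be an independent copy of $X$. For $0\le j\le n'$, form the matrix whose first $j$ rows are those of $B+\delta X$ and whose other rows are those of $B+\delta X'/8$. Let $\Phi_j$ be the expectation over $X'$ of $\mathcal V$ of this matrix. Then $\Phi_{n'}=\mathcal V(B+\delta X)$. By Lemma \ref{lem:second}, keeping only $s\ge64\eta^2/\delta^2$ in the integral,
\[
\Phi_0\ge e^{-64\eta^2/\delta^2}\det(BB^*+\eta^2)\qquad\text{for all }\eta\ge0,
\]
and in particular $\Phi_0>0$. It suffices to show that $\Phi_{n'}\ge e^{-10\log^2n}\Phi_0$ with probability $1-O(n^{-10})$.

Condition on the first $j-1$ rows of $X$, and suppose $\Phi_{j-1}>0$. Let $b$ and $\xi$ be the $j$-th rows of $B$ and $X$. By \eqref{eq:base},
\[
\Phi_j=(b+\delta\xi)Q(b+\delta\xi)^*,\qquad\Phi_{j-1}=bQb^*+\frac{\delta^2}{64}\tr Q,
\]
where $Q$ is independent of $\xi$ and is a non-negative mixture of projections of rank greater than $N_0$. Hence $\tr Q\ge N_0\|Q\|$. Put
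\[
\alpha=\frac{\delta^2\tr Q}{64\,\Phi_{j-1}},\qquad W=\frac{2\delta\operatorname{Re}(\xi Qb^*)}{\Phi_{j-1}}.
\]
Then $\delta^2\ll\alpha\le1$, because $\|b\|\ll1$. Also $\E W=0$ and $\E W^2\le4\delta^2\|Q\|/\Phi_{j-1}\ll\alpha/N_0$.

Decompose $(b+\delta\xi)Q^{1/2}$ along $bQ^{1/2}$ and its orthogonal complement. The squared length of the first component is at least $(1-\alpha+W)_+\Phi_{j-1}$. That of the second is $\delta^2\xi Q'\xi^*$, where $0\le Q'\le Q$ and $\tr Q'\ge\tr Q-\|Q\|\ge\frac12\tr Q$. By \eqref{eq:smallball}, except with probability $O(e^{-cN_0})$,
\begin{equation}\label{eq:step}
\frac{\Phi_j}{\Phi_{j-1}}\ge Y_j:=\max\{1+\alpha+W,\,2\alpha\}.
\end{equation}
Set $Y_j=1$ if $\Phi_{j-1}=0$.

Let $a=1/\log n$. Since $\alpha\gg n^{-2\gamma}$, we have $Y_j^{-a}\ll1$. This bound for $|W|>1/2$, and Taylor's formula for $|W|\le1/2$, give
\[
Y_j^{-a}\le(1+\alpha)^{-a}-a(1+\alpha)^{-a-1}W+O(W^2).
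\]
The conditional expectation of $Y_j^{-a}$ is therefore at most $1-a\alpha/4+O(\alpha/N_0)$, which is at most $1$ for large $n$. Hence $\E\prod_jY_j^{-a}\le1$. By Markov's inequality, $\prod_jY_j\ge e^{-10\log^2n}$ with probability at least $1-n^{-10}$. A union bound for \eqref{eq:step} over $j$ completes the proof. \qed

\end{document}
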